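\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\operatorname{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wm}{\widehat m}
\newcommand{\we}{\widehat e}
\newcommand{\wdd}{\widehat d}
\newcommand{\wmu}{\widehat\mu}
\newcommand{\wl}{\widehat\lambda}
\newcommand{\wt}{\widehat\tau}
\newcommand{\eps}{\epsilon}
\newcommand{\vth}{\vartheta}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{(\mathcal A)}
\newcommand{\cM}{(\mathcal M)}
\newcommand{\cI}{(\mathcal I)}
\newcommand{\cT}{(\mathcal T)}
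\newcommand{\cG}{(\mathcal G)}
\newcommand{\cL}{\mathcal L}

\title{The exact range of validity of block bootstrap\\ confidence intervals for a change-point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the circular block bootstrap of residuals reproduces the distribution of the CUSUM estimator of a change in the mean of a time series. Hu\v{s}kov\'a and Kirch proved its validity for local changes and short blocks, and conjectured it for fixed changes. We show that their scheme can fail for fixed changes, even with Gaussian AR(1) errors, and that a random shift of the block grid repairs it. Provided the limiting criterion has no ties, the shifted bootstrap is valid for local, fixed and diverging changes and for every block length $K\to\infty$ with $K=o(n)$.

For a change in the interior of the sample we give a necessary and sufficient condition on its size. For the least squares estimator, the standardized size must exceed $\max(\tau,\tau_K)\sqrt{2\log\log n}$ by a diverging amount, where $\tau^2$ is the long-run variance and $\tau_K^2$ the normalized variance of a block sum. To first order, the threshold persists under a mixing condition that requires only second moments.
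\end{abstract}

\noindent{\bf Keywords:} change in mean, block bootstrap, confidence intervals, fixed change, mixing

\medskip
\noindent{\bf AMS Subject Classification:} 62G09, 62G15, 62M10, 60F17

\section{Introduction}

The limit law of a change-point estimator takes one form for small changes and another for changes of fixed size, and in practice one does not know which applies. Resampling promises confidence intervals that avoid this choice. In this paper we determine when the block bootstrap keeps that promise for dependent data.

We work in the at-most-one-change model
\begin{equation}\label{model}
X(i)=\mu+d_n1_{\{i>m\}}+e(i),\qquad 1\le i\le n,
\end{equation}
where $1\le m=m_n<n$ and $\{e(i):i\in\Z\}$ is strictly stationary and centered. For $0\le\gamma\le1/2$, let $\wm$ be the smallest maximizer of $|S_\gamma(k)|$ over $1\le k<n$, where
\[
S_\gamma(k)=N_k^{-\gamma}\sum_{i=1}^k\bigl(X(i)-\bar X_n\bigr),\qquad N_k=\frac{k(n-k)}n .
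\]
The choice $\gamma=1/2$ gives the least squares estimator. We call the change \emph{interior} if $m/n\to\vth\in(0,1)$. For $\gamma<1/2$ we always assume this; for $\gamma=1/2$ the location is arbitrary unless stated otherwise. Put
\[
\lambda_n=|d_n|\sqrt{N_m},\qquad b_n=\sqrt{2\log\log n}.
\]

Limit laws for $\wm$ go back to Bhattacharya and Brockwell \cite{BB}; Bai \cite{Bai} and Antoch et al.\ \cite{AHP} treated linear processes. For independent observations, bootstrap intervals were studied by D\"umbgen \cite{Du}, Antoch et al.\ \cite{AHV} and Antoch and Hu\v{s}kov\'a \cite{AH}. Cho and Kirch \cite{CK} proved that a bootstrap for moving sum estimators adapts to local and fixed changes when the errors are i.i.d.\ with more than two moments (and continuous, for fixed changes). Their Section~4.2 discusses why fixed changes are more delicate under dependence. For independent Gaussian noise, Verzelen et al.\ \cite{Ver} identified the role of $\sqrt{2\log\log n}$ in detecting and locating a change.

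For dependent errors the closest result is Theorem~3.1 of Hu\v{s}kov\'a and Kirch \cite{HK}; a studentized version is in \cite{HK2}. It shows that the circular block bootstrap with block length $K$ is valid for $\gamma=1/2$ and interior changes if the errors are mixing with more than four moments and
\[
K=o(\sqrt n),\qquad Kd_n^2\to0,\qquad nd_n^2/\log n\to\infty .
\]
Validity for fixed changes is conjectured in Section~4 of \cite{HK}. Ng et al.\ \cite{NPY,Ng26} developed other bootstrap schemes for likelihood-based estimators in piecewise stationary and piecewise locally stationary models. Cai and Zhou \cite{CZ} obtained limit laws in both regimes for nonstationary errors, and base their intervals on the limit for local changes.

We show that the conjecture of \cite{HK} is false as stated, and that it becomes true, in the absence of ties, once the block grid is shifted at random. We remove the condition $Kd_n^2\to0$, admit every $K\to\infty$ with $K=o(n)$, and replace the lower bound on $d_n$ by a necessary and sufficient one. A simple modification gives intervals that are valid uniformly over all $m$ and $d_n$.

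For a sequence $\eta$, write $\eta(u,v]=\sum_{u<i\le v}\eta(i)$ if $u\le v$, and $\eta(u,v]=-\eta(v,u]$ if $u>v$. Let $\alpha(k)$ be the strong mixing coefficients of the errors, $Q(u)=\inf\{x\ge0:P(|e(0)|>x)\le u\}$, and $W$ a standard Wiener process. We use three assumptions, in decreasing order of strength.
\begin{itemize}
\item[$\cA$] For some $\delta,\Delta>0$ and $\nu=2+\delta+\Delta$ we have $\E|e(0)|^\nu<\infty$ and $\sum_k(k+1)^{\delta/2}\alpha(k)^{\Delta/\nu}<\infty$. Moreover $\tau^2=\sum_{h\in\Z}\cov(e(0),e(h))>0$.
\item[$\cM$] $\sum_{k\ge0}\int_0^{\alpha(k)}Q^2(u)\,du<\infty$ and $\tau^2>0$.
\item[$\cI$] The errors are ergodic, $\ell^{-1/2}e(0,\lfloor\ell t\rfloor]$ converges weakly in $D[0,1]$ to $\tau W(t)$ for some $\tau>0$, and the variables $\ell^{-1}\max_{k\le\ell}e(0,k]^2$, $\ell\ge1$, are uniformly integrable.
\end{itemize}
Assumption $\cA$ is the mixing condition of \cite{HK}, whose bootstrap theorem needs it with $\delta>2$. Assumption $\cM$ is that of Doukhan, Massart and Rio \cite{DMR}. For independent or finitely dependent errors it asks only for a finite variance and $\tau>0$. Assumption $\cI$ involves no mixing at all.

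\section{Rate of Consistency and Limit Distribution}

Let $a(t)=(1-\gamma)(1-\vth)+\gamma\vth$ for $t<0$ and $a(t)=(1-\gamma)\vth+\gamma(1-\vth)$ for $t\ge0$. For $\gamma=1/2$ this means $a\equiv1/2$, whatever $m$ is. With a two-sided Wiener process, and for $d\ne0$, define
\[
Z_0(t)=\tau W(t)-a(t)|t|\quad(t\in\R),\qquad Z_d(j)=-d\,e(0,j]-d^2a(j)|j|\quad(j\in\Z).
\]
The process $Z_0$ has an a.s.\ unique maximizer $\xi_0$, whose distribution is continuous \cite{BB}. For fixed changes we have to exclude ties, as is usual (cf.\ \cite{CK,Fer}).
\begin{itemize}
\item[$\cT$] For every limit point $d\in\R\setminus\{0\}$ of $(d_n)$, the process $Z_d$ has an a.s.\ unique maximizer $\xi_d$.
\end{itemize}
This is void if $d_n\to0$, and it holds whenever none of the sums $e(0,k]$, $k\ge1$, has an atom.

The limit laws in the next theorem are classical. What we need is the range in which they hold.

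\begin{theorem}\label{th_est}
Consider the following cases.
\begin{enumerate}[a)]
\item $\gamma<1/2$, $\cI$ holds, and $\lambda_n\to\infty$.
\item $\gamma=1/2$, $\cA$ holds, and $\lambda_n-\tau b_n\to\infty$.
\item $\gamma=1/2$, $\cM$ holds, and $\liminf\lambda_n/b_n>\tau$.
\end{enumerate}
In each case $d_n^2(\wm-m)=O_P(1)$. If $d_n\to0$, then $d_n^2(\wm-m)\to\xi_0$ in distribution. If $d_n\to d\in\R\setminus\{0\}$ and $\cT$ holds, then $\wm-m\to\xi_d$ in distribution. If $|d_n|\to\infty$, then $P(\wm=m)\to1$.

Conversely, let the change be interior. If the condition on $\lambda_n$ fails in a) or b), or if $\liminf\lambda_n/b_n<\tau$ in c), then
\begin{equation}\label{incons}
\limsup_{n\to\infty}P\bigl(\wm/n\notin[\eps,1-\eps]\bigr)>0\qquad\text{for every }0<\eps<1/2 .
\end{equation}
\end{theorem}

All proofs are given in Section~\ref{sec_proofs}.

\section{Bootstrap Approximations}

Let $\wmu_1$ and $\wmu_2$ be the sample means over $i\le\wm$ and $i>\wm$. Put $\wdd=\wmu_2-\wmu_1$ and $\wl=|\wdd|\sqrt{N_{\wm}}$. The residuals
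\[
\we(i)=X(i)-\wmu_1-\wdd\,1_{\{i>\wm\}},\qquad1\le i\le n,
\]
sum to zero. We extend them periodically, as in Politis and Romano \cite{PR}. The block length $K=K_n$ is only required to satisfy
\begin{equation}\label{K}
K\to\infty,\qquad K/n\to0 .
\end{equation}
Let $U_l$, $l\in\Z$, be i.i.d.\ uniform on $\{0,\dots,n-1\}$, and let $J\in\{0,\dots,K-1\}$ be an offset. The data, $J$ and $(U_l)$ are independent. Define
\begin{align*}
e^*(J+Kl+k)&=\we(U_l+k),&&l\in\Z,\ 1\le k\le K,\\
X^*(i)&=\wmu_1+\wdd\,1_{\{i>\wm\}}+e^*(i),&&1\le i\le n,
\end{align*}
and let $\wm^*$ be the estimator computed from $X^*$. The scheme of \cite{HK} is $J=0$. We recommend taking $J$ uniform, independently in each replication. Chen \cite{Chen} used a random starting point in a similar way for block permutation tests. Both choices are covered by the following condition.
\begin{itemize}
\item[$\cG$] Either $(d_n)$ has no limit point in $\R\setminus\{0\}$, or $\operatorname{dist}(m,J+K\Z)\to\infty$ in probability.
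\end{itemize}
For uniform $J$ this always holds. Write $P^*$ and $\E^*$ for probability and expectation given the data, and let
\[
\rho_n=\sup_{x\in\R}\bigl|P^*(\wm^*-\wm\le x)-P(\wm-m\le x)\bigr|,\qquad\tau_K^2=\frac1K\var e(0,K].
\]
We call the bootstrap \emph{valid} if $\rho_n\to0$ in probability.

\begin{theorem}\label{th_main}
Assume \eqref{K}, $\cT$ and $\cG$.
\begin{enumerate}[a)]
\item Let $\gamma<1/2$ and assume $\cI$. The bootstrap is valid if and only if $nd_n^2\to\infty$.
\item Let $\gamma=1/2$ and assume $\cA$. The bootstrap is valid if
\begin{equation}\label{sharp}
\lambda_n-\max(\tau,\tau_K)\sqrt{2\log\log n}\to\infty .
\end{equation}
For an interior change, \eqref{sharp} is also necessary.
\item Let $\gamma=1/2$ and assume $\cM$. The bootstrap is valid if $\liminf\lambda_n/b_n>\tau$. For an interior change it is not valid if $\liminf\lambda_n/b_n<\tau$.
\end{enumerate}
\end{theorem}

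\begin{rem}
Under $\cA$ we have $\tau_K-\tau=O(K^{-c})$ for some $c>0$. If $K\ge\log n$, then \eqref{sharp} therefore reduces to $\lambda_n-\tau b_n\to\infty$. In that case, and in a), the bootstrap is valid for an interior change \emph{exactly when $\wm/n$ is consistent}. We do not settle necessity when $m/n$ tends to $0$ or $1$, nor the borderline case $\liminf\lambda_n/b_n=\tau$ under $\cM$ alone.
\end{rem}

The convergence in \cite{HK} is almost sure, and rests on an assumed almost sure rate for $\wdd$. Example~\ref{ex_as} shows that some such hypothesis is needed. A weaker one suffices.

\begin{theorem}\label{th_as}
Let $\gamma=1/2$, let the change be interior, and assume $\cA$ and $\cT$. Let $K\to\infty$ with $K=O(n^\kappa)$ for some $\kappa<\delta/(2+\delta)$. Let either $d_n\to0$ or $J$ be uniform. If $nd_n^2/\log n\to\infty$ and $\wdd/d_n\to1$ a.s., then $\rho_n\to0$ a.s.
\end{theorem}

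\begin{rem}
For $d_n\to0$ the limit law is continuous, so we may rescale $\wm^*-\wm$ by $\wdd^2$ and $\wm-m$ by $d_n^2$, as in \cite{HK}. The assumptions made there give $\delta>2$, $K=o(\sqrt n)$ and $\wdd/d_n\to1$ a.s. Thus Theorem~\ref{th_as} contains Theorem~3.1 of \cite{HK} for the estimators $\wmu_1,\wmu_2$ above.
\end{rem}

For a level $0<\alpha<1$ let $I_n=[\wm-q_U^*,\wm-q_L^*]$, where
\begin{align*}
q_L^*&=\max\{j\in\Z:P^*(\wm^*-\wm<j)\le\alpha/2\},\\
q_U^*&=\min\{j\in\Z:P^*(\wm^*-\wm>j)\le\alpha/2\}.
\end{align*}
Put $\wt^2=(nK)^{-1}\sum_{u=0}^{n-1}\we(u,u+K]^2$. Let $\widetilde I_n=I_n$ if $\wl>3\wt b_n$, and $\widetilde I_n=[1,n-1]$ otherwise.

\begin{cor}\label{cor}
\begin{enumerate}[a)]
\item Under any of the sufficient conditions of Theorem~\ref{th_main} we have $\liminf P(m\in I_n)\ge1-\alpha$. If $d_n\to0$, the coverage tends to $1-\alpha$.
\item Let $\gamma=1/2$, let $J$ be uniform, and let $K\to\infty$ with $Kb_n^2/n\to0$. If $\cM$ holds and no sum $e(0,k]$, $k\ge1$, has an atom, then
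\[
\liminf_{n\to\infty}\ \inf_{1\le m<n,\ d_n\in\R}P(m\in\widetilde I_n)\ge1-\alpha .
\]
\end{enumerate}
\end{cor}

\section{Counterexamples}

The following examples, all with $\gamma=1/2$ and $K$ as in \eqref{K}, show that $\cG$, $\cT$ and the hypothesis on $\wdd$ in Theorem~\ref{th_as} cannot be dropped. The first disproves the conjecture of \cite{HK} within the error model of their simulation study.

\begin{ex}[Unshifted grid]\label{ex_grid}
Let the errors be Gaussian AR(1) with coefficient in $(0,1)$, let $d_n=d>0$ and $J=0$, and let $m=n/2$ be a multiple of $K$. Then the bootstrap is not valid. On the event $\wm=m$, which has positive limiting probability, it overestimates the probability of locating the change exactly.
\end{ex}

\begin{ex}[Ties]\label{ex_ties}
Let the errors be i.i.d.\ and uniform on $\{-1,1\}$, let $d_n=2$ and $m=n/2$, and let $J$ be uniform. Then the bootstrap is not valid. (One can restore $\cT$ by adding independent Gaussian noise of any fixed positive variance to the data.)
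\end{ex}

\begin{ex}[Almost sure convergence]\label{ex_as}
Let the errors be i.i.d.\ and symmetric with $P(|e(0)|>x)=x^{-s}$ for $x\ge1$, where $s>4$ is arbitrary. Let $m=\lfloor n/2\rfloor$ and $d_n=n^{-1/2}\log n$. The bootstrap is valid, but almost surely $n-\wm<n/\log^3n$ infinitely often and $\limsup\rho_n\ge1/2$. In particular, the almost sure rate in Theorem~2.1~a) of \cite{HK} does not hold in the generality stated there. We do not use it.
\end{ex}

\section{Proofs}\label{sec_proofs}

The letters $C,c$ denote positive constants that may change from line to line. We write $\|\cdot\|_2$ for the Euclidean norm on $\R^n$ and $\|\cdot\|$ for the supremum norm on $C[0,1]$. We use the following known results.

Assumption $\cM$ implies $\cI$ (\cite{DMR} and Proposition~1 of \cite{DR}). By Rio \cite{Rio}, it also implies $e(0,k]-\tau W(k)=o(\sqrt{k\log\log k})$ a.s.\ on a suitable probability space.

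Under $\cA$ put $r=2+\delta$. Then $\E\max_{k\le\ell}|e(0,k]|^r\le C\ell^{r/2}$ by \cite{Yok,Ser}. Monotonicity of $\alpha(\cdot)$ gives $\alpha(k)=O(k^{-a_0})$ with $a_0=r\nu/(2\Delta)>\nu/(\nu-2)$. Davydov's inequality then gives $\cov(e(0),e(h))=O(h^{-1-c})$, so that $\tau_K-\tau=O(K^{-c})$. Since $Q(u)\le Cu^{-1/\nu}$, we get $\cM$ and also $\sum_kk^{s-2}\int_0^{\alpha(k)}Q^s<\infty$ for $s>2$ close to $2$. By Theorem~2.1 of \cite{MR}, the last condition improves the approximation error to $O(k^{1/s}(\log k)^{1/2-1/s})=o(\sqrt k)$.

Finally, $\max_{k\le n}|W(k)|/\sqrt k=b_n+o_P(1)$ by Darling and Erd\H{o}s \cite{DE}. Hence
\begin{equation}\label{lil}
\max_{k\le n}\frac{|e(0,k]|}{\sqrt k}=\begin{cases}\tau b_n+o_P(1)&\text{under }\cA,\\ \tau b_n+o_P(b_n)&\text{under }\cM.\end{cases}
\end{equation}
The same holds for backward sums, because time reversal preserves $\alpha(\cdot)$.

\subsection*{The estimator}

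To treat $X$ and $X^*$ together, consider arbitrary data $x(i)=\mu+d1_{\{i>m\}}+\eta(i)$. Put $N=N_m$, $\lambda=|d|\sqrt N$, $t_k=\log\frac{k(n-m)}{m(n-k)}$ and
\begin{equation}\label{Y}
Y_k=\frac{\eta(0,k]-\frac kn\eta(0,n]}{\sqrt{N_k}}=\sqrt{\frac{n-k}n}\,\frac{\eta(0,k]}{\sqrt k}-\sqrt{\frac kn}\,\frac{\eta(k,n]}{\sqrt{n-k}} .
\end{equation}
A direct computation gives
\begin{equation}\label{S}
-S_{1/2}(k)=d\sqrt N\exp(-|t_k|/2)-Y_k .
\end{equation}
With $\sgn0=1$, the estimator therefore maximizes $|T(k)|$, where
\[
T(k)=(N_k/N)^{1/2-\gamma}\bigl\{\lambda\exp(-|t_k|/2)-\sgn(d)Y_k\bigr\}.
\]
Let $\beta=1/4$ if $\gamma=1/2$ and $\beta=(1/2-\gamma)/2$ otherwise, and put $\psi(x)=\max(x,1/x)^\beta$. Let $R\ge1$ be the smallest number such that, for all $j\ge1$ for which the sums lie within the sample,
\[
\frac{|\eta(0,j]|}{\sqrt j}\le R\psi\Bigl(\frac jm\Bigr),\qquad
\frac{|\eta(n-j,n]|}{\sqrt j}\le R\psi\Bigl(\frac j{n-m}\Bigr),\qquad
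\frac{|\eta(m,m\pm j]|}{\sqrt j}\le R\psi(d^2j).
\]
(For $d=0$ omit the last requirement.) Let $M=\max_{j\le n}j^{-1/2}\max(|\eta(0,j]|,|\eta(n-j,n]|)$. Since $|t_k|=|\log\frac km|+|\log\frac{n-k}{n-m}|$, formula \eqref{Y} gives
\begin{equation}\label{Ybound}
|Y_k|\le2R\exp(\beta|t_k|),\qquad\max_k|Y_k|\le M+3n^{-1/2}\max_{k\le n}|\eta(0,k]| .
\end{equation}
Suppose $\eta$ is random and $\E\max_{k\le H}\eta(u,u+k]^2\le Hv(H)$ for all integers $u$ and $H\ge1$. Splitting $j$ into dyadic ranges gives
\begin{equation}\label{R}
\E R^2\le1+C\sum_{i\ge0}w_iv(2^i),\qquad\E M^2\le C\sum_{2^i\le2n}v(2^i),
\end{equation}
where $w_i=\psi(2^i/m)^{-2}+\psi(2^i/(n-m))^{-2}+\psi(2^id^2)^{-2}$. Note that $\sum_iw_i\le C$, uniformly in $m,n,d$.

\begin{lemma}\label{lem_det}
Suppose $R\le R_0$ and, if $\gamma<1/2$, that $0<\theta\le m/n\le1-\theta$. There is $\Lambda=\Lambda(R_0,\gamma,\theta)$ with the following property. If $\lambda\ge\Lambda$, and in the case $\gamma=1/2$ also $\lambda-\max_k|Y_k|\ge\Lambda$, then every maximizer $k$ of $|T|$ satisfies $d^2|k-m|\le\Lambda$.

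Moreover, for fixed $A$ and $\lambda\to\infty$, uniformly in $|j|\le A/d^2$,
\begin{equation}\label{exp}
\lambda\bigl(|T(m+j)|-|T(m)|\bigr)=-d\,\eta(m,m+j]-d^2a_n(j)|j|+O(1/\lambda),
\end{equation}
where $a_n$ is $a$ with $\vth$ replaced by $m/n$.
\end{lemma}

\begin{proof}
By a change of sign we may take $d>0$. Put $h(k)=(N_k/N)^{1/2-\gamma}\exp(-|t_k|/2)$, so that
\[
h(k)=\Bigl(\frac km\Bigr)^{1-\gamma}\Bigl(\frac{n-m}{n-k}\Bigr)^\gamma\quad(k\le m),\qquad
h(k)=\Bigl(\frac{n-k}{n-m}\Bigr)^{1-\gamma}\Bigl(\frac mk\Bigr)^\gamma\quad(k\ge m).
\]
As a function of a real variable, $h$ increases up to $m$ and then decreases. For $|j|\le N/2$,
\[
h(m+j)=1-a_n(j)|j|/N+O(j^2/N^2),\qquad(N/N_{m+j})^\gamma=1+O(|j|/N),
\]
and $a_n\ge c>0$. For large $\lambda$, \eqref{Ybound} shows that $T(m+j)>0$ in this range.

Put $B_k=\sqrt{N_k}Y_k$ and $s_j=\eta(m,m+j]$. Then $\sqrt NT(k)=dNh(k)-(N/N_k)^\gamma B_k$ and $B_{m+j}-B_m=s_j-j\eta(0,n]/n$. Also $|B_m|\le2R\sqrt N$ and $|\eta(0,n]|/n\le R/\sqrt N=Rd/\lambda$. Hence, for $|j|\le N/2$,
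\begin{equation}\label{exp2}
\sqrt N\bigl(T(m+j)-T(m)\bigr)=-s_j-da_n(j)|j|+O\Bigl(\Bigl(\frac{|j|}N+\frac R\lambda\Bigr)\bigl(d|j|+|s_j|\bigr)\Bigr).
\end{equation}
With $x=d^2|j|$ we have $d|s_j|\le R\sqrt x\,\psi(x)$ and $|j|/N=x/\lambda^2$. Multiplying \eqref{exp2} by $d$ gives \eqref{exp}.

Fix a small $\eps>0$ and let $\lambda$ be large. If $0<|j|\le\eps N$ and $T(m+j)\ge T(m)$, then \eqref{exp2} forces $|s_j|\ge cd|j|$. Thus $cx\le R_0\sqrt x\,\psi(x)$, which bounds $x$ because $\beta\le1/4$.

It remains to exclude $|k-m|>\eps N$. For such $k$ we have $h(k)\le1-c\eps$, while $T(m)\ge\lambda-2R$. If $\gamma<1/2$, then $\exp|t_k|\le Cn/N_k$, so \eqref{Ybound} gives $|T(k)|\le(1-c\eps)\lambda+CR$. If $\gamma=1/2$ and $|t_k|\le2\log\lambda$, it gives $|T(k)|\le(1-c\eps)\lambda+2R\sqrt\lambda$. If $\gamma=1/2$ and $|t_k|>2\log\lambda$, then $|T(k)|\le1+\max_l|Y_l|\le1+\lambda-\Lambda$. In all three cases $|T(k)|<T(m)$ once $\Lambda$ is large.
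\end{proof}

\begin{lemma}\label{lem_end}
Let $\gamma=1/2$, let the change be interior, and let $\eta=\eta_n$ be random with $n^{-1/2}\eta(0,\lfloor nt\rfloor]\to\tau W(t)$ weakly. Suppose that $z_n\to\infty$, $z_n=O(b_n)$, and for some $B\ge0$,
\[
\lambda\le z_n+B,\qquad P\Bigl(\max_{k\le n^{2/3}}|\eta(0,k]|/\sqrt k\ge z_n-B\Bigr)\to1 .
\]
Then, for $0<\eps<1/2$, no maximizer of $|T|$ lies in $[\eps n,(1-\eps)n]$ with probability at least $c(B,\tau,\eps)-o(1)$, where $c(B,\tau,\eps)>0$.
\end{lemma}

\begin{proof}
By \eqref{Y}, $|T(k)|\ge(1-n^{-1/3})|\eta(0,k]|/\sqrt k-o_P(1)$ uniformly in $k\le n^{2/3}$. So $\max_k|T(k)|\ge z_n-B-1$ with probability tending to one. Consider the event that $2B+2<\sgn(d)Y_k<2B+3$ for all $k\in[\eps n,(1-\eps)n]$. Its probability is asymptotically bounded below, since the Brownian bridge has full support in $C[\eps,1-\eps]$. On this event $|T(k)|\le z_n-B-2$ for all these $k$ and large $n$.
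\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_est}]
Take $\eta=e$. Under $\cI$, \eqref{R} holds with constant $v$, so $R=O_P(1)$. In cases b) and c), \eqref{lil} and \eqref{Ybound} give $\lambda_n-\max_k|Y_k|\to\infty$ in probability. Lemma~\ref{lem_det} yields $d_n^2(\wm-m)=O_P(1)$, which also settles the case $|d_n|\to\infty$.

If $d_n\to0$, then by stationarity and $\cI$ the process \eqref{exp}, in the time scale $t=jd_n^2$, converges weakly to $Z_0$ on compact intervals. If $d_n\to d\ne0$, it converges to $Z_d$ on finite sets. Tightness of the estimator and uniqueness of the limiting maximizer give the two limit laws.

For the converse in a), pass to a subsequence with $\sqrt nd_n\to d^\circ\in\R$. By \eqref{Ybound}, $|T(k)|\le C(\lambda_n+R)(N_k/n)^\beta$, which controls both ends of the sample. Hence $n^{\gamma-1/2}S_\gamma(\lfloor nt\rfloor)$ converges weakly on $[0,1]$ to
\[
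G(t)=(t(1-t))^{-\gamma}\bigl\{\tau\mathbb B(t)-d^\circ(t\wedge\vth)(1-t\vee\vth)\bigr\},
\]
where $\mathbb B$ is a Brownian bridge. Adding to $\mathbb B$ a large smooth bump supported in $(1-\eps/2,1)$ gives an equivalent law, by the Cameron--Martin theorem. So $\|G\|>\sup_{t\le1-\eps/2}|G(t)|$ with positive probability, and \eqref{incons} follows.

In b), apply Lemma~\ref{lem_end} along a subsequence with $z_n=\tau b_n$, using \eqref{lil} and $b_{\lfloor n^{2/3}\rfloor}=b_n+o(1)$. In c), apply it with $z_n=\tau'b_n$, where $\liminf\lambda_n/b_n<\tau'<\tau$.
\end{proof}

We record two consequences. Let $f$ be the mean vector of the data and $\Pi$ the orthogonal projection onto step functions with a jump at $\wm$. Then $\we-e=(f-\Pi f)-\Pi e$, so that always
\begin{equation}\label{res}
\|\we-e\|_2^2\le\min\bigl(d_n^2|\wm-m|,\lambda_n^2\bigr)+e(0,n]^2/n+Y_{\wm}^2 .
\end{equation}
In cases a)--c) of Theorem~\ref{th_est} we have $|\wm-m|/N=O_P(\lambda_n^{-2})$. Hence $t_{\wm}=O_P(\lambda_n^{-2})$ and $Y_{\wm}=O_P(1)$. As $\wdd\sqrt{N_{\wm}}=-S_{1/2}(\wm)$, \eqref{S} and \eqref{res} give
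\begin{equation}\label{plug}
\|\we-e\|_2=O_P(1),\qquad\wl=\lambda_n+O_P(1),\qquad\frac{\wdd}{d_n},\ \frac{\wm}m,\ \frac{n-\wm}{n-m}\overset P\longrightarrow1 .
\end{equation}

\subsection*{Auxiliary lemmas for the bootstrap}

We compare whole blocks with Brownian paths in the quadratic Wasserstein distance $\mathcal W_2$ on $(C[0,1],\|\cdot\|)$, in the spirit of Bickel and Freedman \cite{BF}. Let $p_{u,\ell}x$ be the polygonal path with value $\ell^{-1/2}x(u,u+k]$ at $k/\ell$, $0\le k\le\ell$. For $\ell\le n$ let $\cL_\ell(x)$ be the empirical law of $p_{u,\ell}x$, $0\le u<n$, where $x(1),\dots,x(n)$ is extended periodically. Put
\[
V(\ell)=\int\|p\|^2\,d\cL_\ell(\we),\qquad D(\ell)=\mathcal W_2\bigl(\cL_\ell(\we),\operatorname{Law}(\tau W)\bigr).
\]
Note that $\wt^2=\int p(1)^2\,d\cL_K(\we)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\max_{k\le\ell}\frac{x(u,u+k]^2}k\le\sum_{i=u+1}^{u+\ell}x(i)^2,\qquad\text{hence}\qquad
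\mathcal W_2\bigl(\cL_\ell(\we),\cL_\ell(e)\bigr)^2\le\frac\ell n\|\we-e\|_2^2 .
\end{equation}

\begin{lemma}\label{lem_win}
Assume $\cI$.
\begin{enumerate}[(i)]
\item $\E\int\|p\|^2d\cL_\ell(e)\le C$ for all $\ell\le n$.
\item If $\ell\to\infty$ and $\ell/n\to0$, then $\mathcal W_2(\cL_\ell(e),\operatorname{Law}(\tau W))\to0$ in probability.
\item Assume $\cA$ and let $|F(p)|\le\|p\|^s$ with $0<s<r$. Then, with or without periodic extension,
\[
\E\Bigl|\frac1n\sum_{u=0}^{n-1}F(p_{u,\ell}e)-\E F(p_{0,\ell}e)\Bigr|\le C(\ell/n)^c .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A window that wraps around consists of two ordinary windows. This gives (i). At most $\ell$ windows wrap around, so in (ii) and (iii) we may use the original stationary sequence, at a cost of $O(\ell/n)$ in $L^1$. Write $F_u=F(p_{u,\ell}e)$.

For (ii) it suffices to show $n^{-1}\sum_uF_u\to\E F(\tau W)$ in probability for each bounded Lipschitz $F$ and for $F=\|\cdot\|^2$. Fix an integer $q$. Up to $O(q\ell/n)$ in $L^1$, this average equals the average over $u$ of $q^{-1}\sum_{i=0}^{q-1}F_{u+i\ell}$. By stationarity,
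\[
\E\Bigl|\frac1n\sum_uF_u-\E F(\tau W)\Bigr|\le\E\Bigl|\frac1q\sum_{i=0}^{q-1}F_{i\ell}-\E F(\tau W)\Bigr|+o(1).
\]
By $\cI$, the variables $F_0,F_\ell,\dots,F_{(q-1)\ell}$ are uniformly integrable and converge jointly to independent copies of $F(\tau W)$. So the limit superior of the right side is $O(q^{-1/2})$. Let $q\to\infty$.

For (iii), truncate $F_u$ at $y=(n/\ell)^{1/4}$. The discarded part has $L^1$ norm at most $Cy^{1-r/s}$. The average of the truncated variables has variance at most $Cy^2(\ell+\sum_k\alpha(k))/n\le C(\ell/n)^{1/2}$.
\end{proof}

\begin{lemma}\label{lem_couple}
Let $u\in\Z$ and $H\ge1$ be determined by the data, and put $\ell=H\wedge K$. Given the data and $J$, one can construct a Wiener process $W$ such that
\[
\E^*\max_{k\le H}e^*(u,u+k]^2\le48HV(\ell),\qquad\E^*\max_{k\le H}\bigl|e^*(u,u+k]-\tau W(k)\bigr|^2\le48HD(\ell)^2 .
\]
\end{lemma}

\begin{proof}
The grid cuts $(u,u+H]$ into $q\le3H/\ell$ independent pieces. Each is an initial segment of a window of $\ell$ residuals with uniform starting point, whose rescaled path has law $\cL_\ell(\we)$. Couple these paths optimally and independently with copies of $\tau W$. Concatenating the corresponding Brownian segments defines $W$. The rescaled coupling errors $g_1,\dots,g_q$ are independent, with $\E^*\|g_i\|^2=D(\ell)^2$.

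All pieces except the first and the last are complete blocks. For these $\E^*g_i(1)=0$, because the residuals sum to zero. The total error at any time is at most
\[
\sqrt\ell\,\Bigl(2\max_i\|g_i\|+\max_{l<q}\Bigl|\sum_{i=2}^lg_i(1)\Bigr|\Bigr).
\]
By Doob's inequality its $L^2$ norm is at most $4\sqrt{q\ell}\,D(\ell)\le4\sqrt{3H}\,D(\ell)$. The first inequality follows in the same way, with the zero path in place of $\tau W$.
\end{proof}

The next lemma is a uniform version of Darling--Erd\H{o}s type bounds. Its first part needs no moment beyond the second, since truncation can only lower the variance. That observation is familiar from Feller \cite{Fel} and Einmahl \cite{Ein}.

\begin{lemma}\label{lem_lil}
Let $\zeta_1,\zeta_2,\dots$ be i.i.d.\ with mean $0$ and variance $1$, and let $\Sigma_l=\zeta_1+\dots+\zeta_l$.
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that $P(\max_{l\le L}|\Sigma_l|/\sqrt l>b_L+x)\le C/x$ for all $L\ge3$ and $x>0$.
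\item Let $2<s\le3$ and $B<\infty$. As $L\to\infty$, $P(\max_{\sqrt L\le l\le L}\Sigma_l/\sqrt l\ge b_L-4)\to1$ uniformly over all laws with $\E|\zeta_1|^s\le B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bar\Phi$ be the standard normal tail. We use three classical inequalities \cite{Pet}: L\'evy's inequality
\[
P\Bigl(\max_{l\le k}|\Sigma_l|>x\Bigr)\le2P\bigl(|\Sigma_k|>x-\sqrt{2k}\bigr),
\]
and the two bounds on the normal approximation
\[
\bigl|P(\Sigma_k>x\sqrt k)-\bar\Phi(x)\bigr|\le\frac{C\E|\zeta_1|^3}{\sqrt k(1+|x|)^3},\qquad
\bigl|P(\Sigma_k>x\sqrt k)-\bar\Phi(x)\bigr|\le\frac{C\E|\zeta_1|^s}{k^{s/2-1}} .
\]

(i) Let $z\ge1$, $g=1+1/z$ and $n_i=\lfloor g^i\rfloor$. At most $Cz\log L$ ranges $g^{i-1}<l\le g^i$ cover $1\le l\le L$. Since $(z+6)/\sqrt g\ge z+1+\sqrt2$, L\'evy's inequality gives
\[
P\Bigl(\max_{l\le L}|\Sigma_l|/\sqrt l>z+6\Bigr)\le2\sum_iP\bigl(|\Sigma_{n_i}|>(z+1)\sqrt{n_i}\bigr).
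\]
In the $i$th term, truncate the summands at $z\sqrt{n_i}$. This shifts the mean of the sum by at most $\sqrt{n_i}$, and the truncated summands have variance at most one. The non-uniform bound therefore shows that this term is at most
\[
2\bar\Phi(z)+Cn_i\E\min\bigl\{1,|\zeta_1|^3(z\sqrt{n_i})^{-3}\bigr\}.
\]
Summing the geometric series on either side of $g^i=\zeta_1^2/z^2$ gives
\[
\sum_in_i\min\bigl\{1,|\zeta_1|^3(z\sqrt{n_i})^{-3}\bigr\}\le Cz\cdot\zeta_1^2/z^2 .
\]
So the probability is at most $C(\exp(-z^2/2)\log L+1/z)$. For $x\ge7$ take $z=b_L+x-6$. For $x<7$ there is nothing to prove.

(ii) Put $z=b_L$, $q=\lceil z^2\rceil$ and $l_i=q^i$. At least $c\log L/\log q$ indices satisfy $\sqrt L\le l_{i-1}<l_i\le L$. For these, the events
\[
\Sigma_{l_i}-\Sigma_{l_{i-1}}>(z-1)\sqrt{l_i-l_{i-1}}
\]
are independent. For large $L$ each has probability at least $\bar\Phi(z-1)-CBL^{-c}\ge c\exp(z)/(z\log L)$. These probabilities have a sum tending to infinity, so one of the events occurs with probability tending to one. By (i), with probability at least $1-C/z$ we also have $|\Sigma_{l_{i-1}}|\le2z\sqrt{l_{i-1}}\le2\sqrt{l_i}$ for all these $i$. Since $(z-1)\sqrt{1-1/q}\ge z-2$, the assertion follows.
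\end{proof}

\subsection*{The main results}

From now on the symbols $O_P$ and $o_P$ refer to the joint law of the data and the resampling. Starred versions of $R,M,Y_k,T$ are computed with $(\wm,\wdd,e^*)$ in place of $(m,d,\eta)$.

\begin{proof}[Proof of Theorem~\ref{th_main}]
We first prove sufficiency. In each case Theorem~\ref{th_est} applies, so \eqref{plug} holds.

\emph{Step 1: $R^*=O_P(1)$.} By Lemma~\ref{lem_couple}, \eqref{R} holds under $P^*$ with $v(H)=48V(H\wedge K)$. By \eqref{plug}, with probability tending to one all weights for $(\wm,\wdd)$ are at most twice the deterministic weights for $(m,d_n)$. By \eqref{CS},
\begin{equation}\label{Vb}
V(\ell)\le2\int\|p\|^2d\cL_\ell(e)+\frac{2K}n\|\we-e\|_2^2\qquad(\ell\le K).
\end{equation}
Lemma~\ref{lem_win}(i) now gives $\E^*R^{*2}=O_P(1)$. Likewise, \eqref{CS} and Lemma~\ref{lem_win}(ii) give
\begin{equation}\label{D}
D(\ell)\overset P\longrightarrow0\quad\text{if }K\ge\ell\to\infty,\qquad\text{and in particular}\quad\wt\overset P\longrightarrow\tau .
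\end{equation}
Put $L=\lfloor n/K\rfloor$. Under $\cA$, Lemma~\ref{lem_win}(iii) with $F(p)=p(1)^2$ and \eqref{CS} give
\begin{equation}\label{tau}
\wt=\tau_K+O_P(L^{-c}).
\end{equation}

\emph{Step 2: if $\gamma=1/2$, then $\wl-\max_k|Y_k^*|\to\infty$ in probability.} By \eqref{Ybound}, \eqref{plug} and Lemma~\ref{lem_couple}, it suffices to show $\lambda_n-M^*\to\infty$ in probability. We treat forward sums. Backward sums are handled in the same way, since reversing a window at most doubles the norm of its path.

Let $K_0\in\{1,\dots,K\}$ be the length of the first piece of the bootstrap sample. Let $p_1,p_2,\dots$ be the rescaled paths of the following blocks. Let $M_0$ and $M_1$ be the maxima of the standardized absolute partial sums within the first piece and within the next block. Then
\[
\max_{j\le n}\frac{|e^*(0,j]|}{\sqrt j}\le\frac{|e^*(0,K_0]|}{\sqrt{K_0}}+\sup_{l\ge1}\frac{\|p_{l+1}\|}{\sqrt l}
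+\max\Bigl\{M_0,\ M_1,\ \max_{l\le L}\frac{|p_1(1)+\dots+p_l(1)|}{\sqrt l}\Bigr\}.
\]
The first term is $O_P(1)$ by \eqref{Vb}, because $K_0$ is independent of the data. The second is $O_P(1)$, because $\sum_{l\ge1}P^*(\|p_1\|^2>x^2l)\le V(K)/x^2$.

By \eqref{CS}, replacing $\we$ by $e$ changes $M_0$ and $M_1$ by a quantity whose conditional second moment is at most $K\|\we-e\|_2^2/n=o_P(1)$. The windows involved start at points independent of the data, and each wraps around with probability at most $K/n$. Apart from this, stationarity shows that the resulting maxima are stochastically bounded by the left side of \eqref{lil}. Hence $\lambda_n-\max(M_0,M_1)\to\infty$ in probability.

By Lemma~\ref{lem_lil}(i) under $P^*$, the remaining maximum is at most $\wt b_L+O_P(1)$. In case b), $\wt b_L\le\tau_Kb_n+o_P(1)$ by \eqref{tau}. In case c), $\wt b_L\le(\tau+o_P(1))b_n$ by \eqref{D}. This completes Step~2.

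\emph{Step 3: localization.} Lemma~\ref{lem_det} now applies to $X^*$. Together with \eqref{plug}, it gives $d_n^2(\wm^*-\wm)=O_P(1)$ and, uniformly in $|j|\le A/d_n^2$,
\begin{equation}\label{exps}
\wl\bigl(|T^*(\wm+j)|-|T^*(\wm)|\bigr)=-d_ne^*(\wm,\wm+j]-d_n^2a(j)|j|+o_P(1).
\end{equation}

\emph{Step 4: the three regimes.} By passing to subsequences we may assume $d_n\to d\in[-\infty,\infty]$. If $|d|=\infty$, then $\wm=m$ and $\wm^*=\wm$ with probability tending to one, so $\rho_n\to0$ in probability.

Let $d=0$. Apply Lemma~\ref{lem_couple} with $H=2\lfloor A/d_n^2\rfloor$ and $u=\wm-H/2$. Here $H\wedge K\to\infty$, whatever the size of $Kd_n^2$. By \eqref{D}, the conditional law of \eqref{exps} in the time scale $t=jd_n^2$ converges in probability to the law of $Z_0$ on $[-A,A]$. Let $\wm_A^*$ be the maximizer restricted to this window. The conditional law of $d_n^2(\wm_A^*-\wm)$ then converges in probability to that of the maximizer of $Z_0$ on $[-A,A]$. By Step~3, $\limsup_nP(\wm^*\ne\wm_A^*)\to0$ as $A\to\infty$. So the conditional law of $d_n^2(\wm^*-\wm)$ converges in probability to that of $\xi_0$. This law is continuous, and Theorem~\ref{th_est} gives $\rho_n\to0$ in probability.

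Let $0<|d|<\infty$. Fix an integer $A$, and now let $\wm_A^*$ be the maximizer over $|k-\wm|\le A$. By $\cG$ and $\wm-m=O_P(1)$, the interval $(\wm-A,\wm+A]$ lies within one block with probability tending to one. In that event, the conditional law of the bootstrap errors on this interval is the empirical law of $(\we(u+1),\dots,\we(u+2A))$, $0\le u<n$. By the ergodic theorem and $\|\we-e\|_2^2/n\to0$, this empirical law converges weakly in probability to the law of $(e(1),\dots,e(2A))$. So \eqref{exps} converges conditionally to $Z_d$ on $|j|\le A$. The vectors with a strict maximum at a given $j$ form an open set, and therefore
\[
P^*(\wm_A^*-\wm=j)\ge P(\xi_d=j)-o_P(1),\qquad|j|\le A .
\]
By $\cT$ the probabilities $P(\xi_d=j)$ sum to one. Letting $A\to\infty$ shows that the conditional law of $\wm^*-\wm$ converges in total variation, in probability, to that of $\xi_d$. Again $\rho_n\to0$ in probability.

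\emph{Necessity.} Fix $\eps<\min(\vth,1-\vth)/3$, and suppose first that \eqref{incons} holds. Along a subsequence we then have, say, $\pi_n=P(\wm>(1-\eps)n)\ge c$; the other end is symmetric. On this event $P^*(\wm^*-\wm>\eps n)=0$, because $\wm^*<n$. But $P(\wm-m>\eps n)\ge\pi_n$ for large $n$. Thus $P(\rho_n\ge c)\ge c$. By Theorem~\ref{th_est}, this proves the negative assertions in a) and c), and also in b) unless $\lambda_n-\tau b_n\to\infty$.

In the remaining case of b), along a subsequence $\lambda_n-\tau b_n\to\infty$ and $\lambda_n\le\tau_Kb_n+C$. Then $(\tau_K-\tau)b_n\to\infty$, so $K\le\log n$ eventually. For $s=\min(r,3)$, the moment bound under $\cA$ and \eqref{CS} give $\E^*|p_1(1)|^s=O_P(1)$. Apply Lemma~\ref{lem_lil}(ii) to the variables $p_l(1)/\wt$, with $\lfloor\sqrt n\rfloor$ in place of $L$. The first piece of the sample is negligible for $l\ge\lfloor\sqrt n\rfloor^{1/2}$. Using \eqref{tau}, we find that with probability tending to one
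\[
\max_{k\le n^{2/3}}|e^*(0,k]|/\sqrt k\ge\tau_Kb_n-4\tau-1 .
\]
Lemma~\ref{lem_couple} with $H=n$ and \eqref{D} give the conditional invariance principle for $e^*$. By \eqref{plug}, there is $B\ge4\tau+1$ such that $\wl\le\tau_Kb_n+B$ with probability at least $1/2$. On this event, Lemma~\ref{lem_end} with $z_n=\tau_Kb_n$ shows that $P^*(|\wm^*-\wm|>\eps n)\ge c-o_P(1)$. Since $P(|\wm-m|>\eps n)\to0$, the bootstrap is not valid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_as}]
All statements about the data in this proof hold almost surely. By the law of the iterated logarithm, $Y_k=O(b_n)=o(\lambda_n)$ uniformly for $k/n$ in compact subsets of $(0,1)$. Thus
\[
N_{\wm}\wdd^2=S_{1/2}(\wm)^2\ge S_{1/2}(m)^2=(1+o(1))Nd_n^2 .
\]
Since $\wdd/d_n\to1$, the ratio $\wm/n$ stays in a compact subset of $(0,1)$. Then \eqref{S} forces $t_{\wm}\to0$. So $\wm/n\to\vth$ and $\wl/\lambda_n\to1$.

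Let $\Omega_n=\max_{0\le u<v\le n}|e(u,v]|/\sqrt{v-u}$. Every interval of length in $[2^i,2^{i+1})$ lies in one of $O(n/2^i)$ fixed windows of length $3\cdot2^i$. Hence $\E\Omega_n^r\le Cn$. The Borel--Cantelli lemma along powers of two gives $\Omega_n=o(n^{1/r+\eps})$ for every $\eps>0$. The least squares fit $\widehat f=X-\we$ satisfies $\|X-\widehat f\|_2\le\|X-f\|_2$, and $\widehat f-f$ has at most three constant pieces. Therefore
\[
\|\widehat f-f\|_2^2\le2\langle e,\widehat f-f\rangle\le2\sqrt3\,\Omega_n\|\widehat f-f\|_2 .
\]
As $\kappa<1-2/r$, it follows that $K\|\we-e\|_2^2/n\le12K\Omega_n^2/n\to0$. Windows that wrap around have norm at most $2\Omega_n$. So, uniformly in $\ell\le K$, $\cL_\ell(\we)$ is at $\mathcal W_2$-distance $o(1)$ from the empirical law of the paths $p_{u,\ell}e$ taken without periodic extension. We now work with these paths.

Fix $2<s<r$ and $\kappa<\kappa'<1$. For $F=\|\cdot\|^s$, the bounds of Lemma~\ref{lem_win}(iii) are summable over all pairs $n=2^j$, $\ell=2^i$ with $i\le\kappa'j$. Rounding $n$ and $\ell$ up to powers of two, we obtain
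\begin{equation}\label{ui}
\max_{\ell\le K}\frac1n\sum_{u=0}^{n-1}\|p_{u,\ell}e\|^s=O(1),\qquad\text{hence}\qquad\max_{\ell\le K}V(\ell)=O(1).
\end{equation}

Theorem~1.3 of Bosq \cite{Bosq} states that the mean of $n$ centered, uniformly bounded variables with mixing coefficients $\widetilde\alpha(\cdot)$ exceeds $\eps$ in absolute value with probability at most $4\exp(-cq)+Cq\,\widetilde\alpha(\lfloor n/(2q)\rfloor)$. Here $1\le q\le n/2$ is an integer, and $c,C$ depend only on $\eps$ and the bound. For bounded $F$ and $\ell\le K$, the variables $F(p_{u,\ell}e)$ have $\widetilde\alpha(k)\le\alpha(k-K)$ for $k>K$. With $q=\lceil\log^2n\rceil$ the probabilities are summable in $n$, because $a_0>1$. Thus
\[
\frac1n\sum_{u=0}^{n-1}F(p_{u,\ell_n}e)-\E F(p_{0,\ell_n}e)\to0
\]
simultaneously for a countable convergence-determining family of bounded continuous $F$ and for all $\ell_n=1\vee(K\wedge2\lfloor A/d_n^2\rfloor)$, $A\in\mathbb N$. Together with \eqref{ui}, this gives $D(\ell_n)\to0$ along every subsequence on which $d_n\to0$.

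Fix a sample path with all these properties, on which the ergodic theorem also holds for the finite-dimensional empirical laws. By \eqref{R}, \eqref{ui} and Lemma~\ref{lem_couple}, $\E^*R^{*2}=O(1)$ and $\E^*M^{*2}=O(\log n)=o(\wl^2)$. So the conclusions of Steps~1 and~2 above hold under $P^*$. For uniform $J$, a window of fixed length is cut by the grid with $P^*$-probability $O(1/K)$. Steps~3 and~4 therefore apply under $P^*$ and give $\rho_n\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
a) On the event $\rho_n\le\eps$, the quantile $q_L^*$ is at most the largest $j$ with $P(\wm-m<j)\le\alpha/2+\eps$. Hence
\[
P(\wm-m<q_L^*)\le\alpha/2+\eps+P(\rho_n>\eps),
\]
and likewise for the upper tail. If $d_n\to0$, the largest atom of $\wm-m$ tends to zero, and the reverse inequalities follow in the same way.

b) Take any sequence $(m_n,d_n)$, and pass to a subsequence on which $\lambda_n/b_n$ converges in $[0,\infty]$. If the limit exceeds $\tau$, use a) and Theorem~\ref{th_main}~c). Otherwise \eqref{lil}, \eqref{S} and \eqref{Ybound} give $\wl\le(2\tau+o_P(1))b_n$. Also $\|\we-e\|_2^2=O_P(b_n^2)$ by \eqref{res}, so $\wt\to\tau$ in probability by \eqref{CS} and Lemma~\ref{lem_win}(ii). Hence $\widetilde I_n=[1,n-1]$ with probability tending to one.
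\end{proof}

\begin{proof}[Proof of Example~\ref{ex_grid}]
Let $E_+$ and $E_-$ be the events that $Z_d(j)<0$ for all $j>0$ and for all $j<0$, respectively. By Theorem~\ref{th_est}, $P(\wm=m)\to P(E_-\cap E_+)$. If $\wm=m$, the bootstrap errors on the two sides of $\wm$ come from independent blocks. The argument of Step~4, applied to each side, gives $P^*(\wm^*=\wm)=P(E_-)P(E_+)+o_P(1)$ on this event.

Let $g_\pm(x)=P(E_\pm\mid e(0)=x)$. Given $e(0)=x$, the past and the future are independent, and both are stochastically increasing in $x$. So $g_+$ is nondecreasing, with $0<g_+<1$ and $g_+(x)\to1$ as $x\to\infty$. The function $g_-$ is nonincreasing, positive for $x<d/2$, and zero for $x\ge d/2$. Hence $g_-(e(0))$ and $g_+(e(0))$ have strictly negative covariance, and
\[
0<P(E_-\cap E_+)=\E\bigl[g_-(e(0))g_+(e(0))\bigr]<P(E_-)P(E_+).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Example~\ref{ex_ties}]
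Take $\mu=0$, and put $\eps_1=\wmu_1$ and $\eps_2=\wmu_2-2$. Since $\wm-m=O_P(1)$, the vector $\sqrt n(\eps_1,\eps_2)$ has a nondegenerate normal limit. If $\wdd>0$ and $1<\wm<n-1$, the least squares property implies
\begin{equation}\label{mid}
X(\wm)\le(\wmu_1+\wmu_2)/2\le X(\wm+1).
\end{equation}
With probability $1/4$ we have $X(m)=X(m+1)=1$. Then \eqref{mid} excludes $\wm=m$ unless $\eps_1+\eps_2=0$. The symmetry $X(i)\mapsto2-X(n+1-i)$ gives $P(\wm<m)\ge P(\wm>m)$. Hence $\liminf P(\wm<m)\ge1/8$.

Fix $x>1$. The event $G_x$ that $\sqrt n\eps_1$ and $\sqrt n\eps_2$ both lie in $[x,x+1]$ has positive limiting probability. On $G_x$, all but $|\wm-m|$ residuals are at most $1-x/\sqrt n$. Steps~1--3 above did not use $\cT$, so $\wm^*-\wm=O_P(1)$. Thus on $G_x$, outside an event of vanishing probability, $\wm^*<\wm$ implies $X^*(\wm^*+1)\le1+1/\sqrt n$. On the other hand, the bootstrap segment means satisfy
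\[
\frac{\wmu_1^*+\wmu_2^*}2\ge1+\frac x{\sqrt n}-\frac Cn\max_{k\le n}|e^*(0,k]|-o_P(n^{-1/2}).
\]
Now apply \eqref{mid} to $X^*$, and use Lemma~\ref{lem_couple} and \eqref{D}. On $G_x$ we obtain $P^*(\wm^*<\wm)\le C/(x-1)^2+o_P(1)$, with $C$ independent of $x$. For large $x$ this stays below $1/16$, so $\rho_n$ does not tend to zero in probability.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex_as}]
Validity follows from Theorem~\ref{th_main}. By the Borel--Cantelli lemma, a.s.\ $|e(n)|>n^{1/s}$ infinitely often. For all large such $n$, \eqref{Y} gives $|T(n-1)|\ge n^{1/s}/2$. By the law of the iterated logarithm, a.s.\ $|T(k)|=O(\log^2n)$ uniformly in $k\le n-n/\log^3n$. Hence $n-\wm<n/\log^3n$ for these $n$, and so $P^*(\wm^*-\wm>n/\log^3n)=0$. But $P(\wm-m>n/\log^3n)\to P(\xi_0>0)=1/2$ by Theorem~\ref{th_est}.
\end{proof}

\end{document}
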